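\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\cX{\mathcal{X}}
\def\pa{\partial}
\def\pb{\bar\partial}
\def\w{\wedge}
\def\QED{\hfill{\bf Q.E.D.}\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Balanced metrics and Bismut connections on connected sums of
$S^3\times S^3$: an elementary construction}
\vskip 1truecm
{\bf Abstract}
\end{center}
We give a short proof that the connected sum of $k\geq 2$ copies of
$S^3\times S^3$ carries a hermitian structure whose Bismut connection has
holonomy contained in $SU(3)$. For the complex structures of Clemens,
Friedman and Lu-Tian, we construct a real (1,1)-form $\beta$ with
$i\pa\pb\beta>0$. The construction uses the $\pa\pb$-lemma on one fixed
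K\"ahler threefold, cut-off functions and an explicit two-form on the
deformed conifold due to Klebanov and Strassler. It needs no currents, no
Ricci-flat metrics and no elliptic theory on the non-K\"ahler manifolds.

\section{Introduction}

Every hermitian manifold $(M,g,J)$ has exactly one connection which
preserves $g$ and $J$ and has totally skew torsion, the Bismut connection
$\nabla^b$. Hermitian structures for which its holonomy lies in $SU(n)$ are
non-K\"ahler analogues of Calabi-Yau metrics, and they occur in heterotic
string compactifications \cite{Str}. Among the best known non-K\"ahler
threefolds with trivial canonical bundle are the connected sums of copies of
$S^3\times S^3$. Their complex structures are obtained from Calabi-Yau
threefolds by contracting rational curves and smoothing the resulting nodes
\cite{Fr1,Fr2,Ti,LT}.

Our purpose is to give a simple proof of the following statement, which is
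Theorem 1 of Gutowski, Ivanov and Papadopoulos \cite{GIP}.

\begin{theorem}\label{main}
For every $k\geq 2$, the manifold $\#_k(S^3\times S^3)$ admits a hermitian
structure such that the holonomy, and in particular the restricted holonomy,
of the Bismut connection is contained in $SU(3)$.
\end{theorem}

As in the earlier treatments, the complex structures are taken from the
literature. The problem is then to find a {\it balanced} metric, that is,
one whose K\"ahler form satisfies $d\Omega^2=0$. A conformal change does the
rest. In \cite{GIP} such a metric is obtained from Michelsohn's criterion in
terms of currents \cite{Mi}, through the assertion that every compact
cohomologically K\"ahler manifold is balanced. No argument for this
assertion is given there and we know of none. Moreover, the $\pa\pb$-lemma
for these threefolds is itself a substantial theorem, proved later
\cite{Fr3,Li}.

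The complete proof known to us is that of Fu, Li and Yau \cite{FLY}; see
\cite[Appendix A]{CPY} for another account of its first step. They construct
a balanced metric on the nodal threefold and glue in the Ricci-flat metrics
of Candelas and de la Ossa. The gluing destroys the balanced condition. To
restore it they solve a fourth order elliptic equation on the smoothing.
Most of their work lies in estimating the solution as the smoothing
degenerates, by means of elliptic and $L^2$ estimates and a vanishing theorem
for $L^2$-cohomology.

We shall keep their route through the nodal threefold, but glue
{\it potentials} for $\Omega^2$. A form $i\pa\pb\beta$ is closed however
$\beta$ has been cut and pasted, so there is nothing to correct and only
positivity has to be checked. The obstacle is that the potential on the
nodal threefold has logarithmic singularities. These are smoothed by the
B-field of Klebanov and Strassler, at the price of a term which diverges as
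the smoothing parameter tends to zero. The key observation is that the
coefficients of the logarithms can be chosen so that the divergent terms
extend to a global {\it closed} two-form, which does not contribute to
$\Omega^2$.

Several ingredients are borrowed. The two-form $B_t$ below was found in
\cite{KS} and written in complex coordinates in \cite{HKO}, and its
logarithmic limit appears in \cite{KT}. Absorbing a cut-off error by the
square of a conical K\"ahler form is an idea of \cite[Section 2]{FLY}. The
square root of a positive (2,2)-form is from \cite{Mi}, and the final
conformal change is well known \cite{Str,GIP,LY}. We prove what we use of
each of these.

The plan is the following. In section two, we recall the complex structures
and fix notation. In section three, we carry out two local computations on
the conifold. In section four, we construct the balanced metrics. In section
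five, we pass to the Bismut connection. In section six, we deduce
Theorem~\ref{main}, and in section seven we give an example.

\section{Conifold transitions and some useful formulae}

\subsection{The complex structures}

A $(-1,-1)$-curve in a complex threefold is a smooth rational curve with
normal bundle ${\cal O}(-1)^{\oplus2}$. It can be contracted to a node, i.e.\
an ordinary double point. The construction of Clemens, Friedman, Tian and
Lu-Tian \cite{Fr1,Fr2,Ti,LT}, which is also the starting point of \cite{GIP}
and \cite{FLY}, provides for every $k\geq2$ the following data.

\begin{enumerate}
\item[(a)] A compact K\"ahler threefold $(Y,\Omega_Y)$ and disjoint
$(-1,-1)$-curves $C_1,\dots,C_N$ whose classes $[C_j]$ span $H^4(Y,\bR)$.
\item[(b)] A complex four-dimensional manifold $\cX$ and a proper
holomorphic map $t$ from $\cX$ to a disc. The fibre $X_0$ is $Y$ with the
curves $C_j$ contracted to nodes, and these nodes are the only critical
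points of $t$.
\item[(c)] For small $t\neq0$, the fibre $X_t$ is diffeomorphic to
$\#_k(S^3\times S^3)$ and has a nowhere vanishing holomorphic (3,0)-form.
\end{enumerate}

The total space is smooth because the family is taken tangent to the first
order smoothing given by a relation among the $[C_j]$ with all coefficients
non-zero; see also \cite[Section 4]{Co}. Nothing is assumed about metrics on
$X_t$.

By the holomorphic Morse lemma, there are coordinates $z=(z_1,\dots,z_4)$ on
$\cX$ centred at each node in which $X_t$ is the quadric
\[
V_t=\{z\in\bC^4:\ z_1^2+z_2^2+z_3^2+z_4^2=t\}\ .
\]
After rescaling $z$ and $t$, we may take these charts to be disjoint balls
$|z|<3$. We write
\[
\rho=|z|^2\ ,\qquad \delta_\lambda(z)=\lambda z\ ,\qquad
\chi_\lambda(z)=\chi(z/\lambda)\ ,
\]
where $\chi$ is a fixed smooth function of $|z|$, equal to $1$ for
$|z|\leq1$ and to $0$ for $|z|\geq2$.

\subsection{Useful formulae}

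For a real two-form $\beta$ on a complex manifold, set
\[
D\beta=i\pa\pb\,\beta^{1,1}\ .
\]
This is a closed real (2,2)-form, and $D$ commutes with pull-back by
holomorphic maps. In addition
\begin{equation}\label{closed}
d\beta=0\quad\Longrightarrow\quad D\beta=0\ ,
\end{equation}
as one sees by applying $\pa$ to $\pb\beta^{1,1}+\pa\beta^{0,2}=0$.

A real (2,2)-form $\Psi$ on a threefold is {\it positive}, $\Psi>0$, if
$\Psi\w i\zeta\w\bar\zeta>0$ for every non-zero (1,0)-covector $\zeta$. This
condition is open and is preserved under sums. Every positive $\Psi$ is the
square of a unique smooth positive (1,1)-form. Indeed, in suitable bases
$\Omega\mapsto\Omega^2$ is the map $A\mapsto(\det A)A^{-1}$ of positive
hermitian $3\times3$ matrices, whose inverse is
$A\mapsto(\det A)^{1/2}A^{-1}$. So {\it a two-form $\beta$ with $D\beta>0$
determines a balanced metric}.

\section{Two-forms on the conifold}

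On $\bC^4\setminus\{0\}$ consider the real (1,1)-forms
\[
\sigma=i\sum\epsilon_{abcd}\,z_a\bar z_b\,dz_c\w d\bar z_d\ ,\qquad
\eta=\rho^{-2}\sigma\ ,\qquad
\kappa=\rho^{1/8}\,i\pa\pb\rho^{1/8}\ .
\]
Every positive power of $\rho$ is strictly plurisubharmonic there, so
$D\kappa=(i\pa\pb\rho^{1/8})^2$ is the square of a K\"ahler form. Thus
\begin{equation}\label{kappa}
D\kappa>0\ \hbox{ on every }V_t\setminus\{0\}\ ,\qquad
\delta_\lambda^*\kappa=\lambda^{1/2}\kappa\ .
\end{equation}

Both $\rho$ and $\sigma$ are invariant under $SO(4)$ and under multiplication
of $z$ by a phase. A phase makes $t\geq0$. The real and imaginary parts of
$z\in V_t$ are then orthogonal, so $SO(4)$ moves $z$ to a point
$(x,iy,0,0)$ with $x,y$ real. At this point
\begin{equation}\label{point}
\rho=x^2+y^2,\quad t=x^2-y^2,\quad \sigma=2xy\,\mu\ ,\quad\hbox{where }\
\mu=dz_3\w d\bar z_4-dz_4\w d\bar z_3\ .
\end{equation}

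\subsection{The deformed conifold}

Let $t\neq0$. On the region $\rho\geq|t|$, which contains $V_t$, write
$\rho=|t|\cosh\tau$ and define
\[
u(\rho)=\frac{\tau}{|t|\sinh\tau}\ ,\qquad B_t=-u'(\rho)\,\sigma\ ,\qquad
L=\log\frac{2}{|t|}-1\ .
\]
Since $\tau/\sinh\tau$ is even and analytic in $\tau$, it is analytic in
$\cosh\tau$ at $\tau=0$. Hence $B_t$ is smooth on all of $V_t$.

\begin{lemma}\label{deformed}
The restriction of $DB_t$ to $V_t$ vanishes. As $t\to0$,
\begin{equation}\label{asym}
B_t=(\log\rho+L)\,\eta+O(|t|^2L)
\end{equation}
in $C^2$ on compact subsets of $\bC^4\setminus\{0\}$.
\end{lemma}

{\it Proof:} It suffices to compute $DB_t$ at the point (\ref{point}). On the
tangent space of $V_t$ we have $x\,dz_1+iy\,dz_2=0$, so $dz_1=-iy\zeta$ and
$dz_2=x\zeta$ for a (1,0)-covector $\zeta$, and $\pa\rho=-2ixy\,\zeta$. With
$\nu=\zeta\w\bar\zeta\w\sigma$, we find
\begin{align*}
\pa\rho\w\pb\rho\w\sigma&=4x^2y^2\nu=(\rho^2-|t|^2)\,\nu\ ,\\
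\pa\pb\rho\w\sigma&=(dz_1\w d\bar z_1+dz_2\w d\bar z_2)\w\sigma=\rho\,\nu\ ,\\
\pa\rho\w\pb\sigma&=\pa\rho\w2i(z_1d\bar z_2-z_2d\bar z_1)\w\mu=2\rho\,\nu\ ,\\
\pa\pb\sigma&=4i(dz_1\w d\bar z_2-dz_2\w d\bar z_1)\w\mu=4\nu\ .
\end{align*}
The conjugate of the third line is $-\pb\rho\w\pa\sigma=2\rho\,\nu$.
Therefore, for any function $h(\rho)$,
\begin{equation}\label{ode}
\pa\pb(h\sigma)=\big[(\rho^2-|t|^2)h''+5\rho h'+4h\big]\nu\ .
\end{equation}
Now $u=\tau(\rho^2-|t|^2)^{-1/2}$ satisfies $(\rho^2-|t|^2)u'+\rho u=1$.
Differentiating this twice shows that (\ref{ode}) vanishes for $h=-u'$.
Finally, (\ref{asym}) follows from
\[
-u'=\frac{\rho\,\tau}{(\rho^2-|t|^2)^{3/2}}-\frac1{\rho^2-|t|^2}\ ,\qquad
\tau=\log\frac{\rho+\sqrt{\rho^2-|t|^2}}{|t|}\ .
\]
\QED

\subsection{The resolved conifold}

The cone $V_0$ lies over the quadric surface $\bP^1\times\bP^1$. The
projections to the two factors are
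\[
w_\pm=\frac{z_3\pm iz_4}{v}\ ,\qquad v=z_1-iz_2\ ,
\]
and $(v,w_+,w_-)$ are coordinates on the dense open set $v\ne0$. The node has
two small resolutions, the closures of the graphs of $w_+$ and $w_-$
\cite{At}. They are exchanged by $z_4\mapsto-z_4$, so we may assume that near
each $C_j$ the manifold $Y$ is the first one. This is the total space of
${\cal O}(-1)^{\oplus2}$, with bundle projection $w_+$ and zero section
$C_j$. The dilation $\delta_\lambda$ is scalar multiplication in the fibres.
In particular it is smooth in $\lambda$ up to $\lambda=0$, and $\delta_0$ is
the retraction onto $C_j$. Let $U_j\subset Y$ be the disc bundle $|z|<3$.

Let $\omega_\pm=i\pa\pb\log(1+|w_\pm|^2)$ be the pull-backs of the
Fubini-Study form. Then $\omega_+$ is smooth on $U_j$, it generates
$H^2(U_j,\bR)$, and $\int_{C_j}\omega_+=2\pi$.

\begin{lemma}\label{resolved}
i) If $\alpha$ is a closed real two-form on $U_j$ with
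$\int_{C_j}\alpha=4\pi p$, then $\alpha-p\eta$ is exact on
$U_j\setminus C_j$.

ii) The form $\Theta_j=D(\chi\log\rho\ \eta)$ on $U_j\setminus C_j$ is
supported in $1\leq|z|\leq2$. Extended by zero to $Y$, it represents the
class $4\pi^2[C_j]$.
\end{lemma}

{\it Proof:} Put $s=\log\rho$. We claim that on $V_0\setminus\{0\}$
\begin{equation}\label{pm}
i\pa\pb s=\omega_++\omega_-\ ,\qquad \eta=\omega_+-\omega_-\ .
\end{equation}
The first identity holds because $2\rho=|v|^2(1+|w_+|^2)(1+|w_-|^2)$. The
connected group $SO(4)$ preserves $s$ and each ruling of the quadric, hence
each of $\omega_\pm$. So both sides of the second identity are invariant
under $SO(4)$ and dilations, and it is enough to compare them at
$(1,i,0,0)$. There $\omega_\pm=i\,dw_\pm\w d\bar w_\pm$ with
$dw_\pm=\frac12(dz_3\pm i\,dz_4)$, and both sides equal $\mu/2$.

By (\ref{pm}), $\alpha-p\eta=(\alpha-2p\,\omega_+)+p\,i\pa\pb s$, and both
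terms are exact. This gives (i).

For (ii), write $\chi\log\rho=f(s)$. Since $\omega_\pm^2=0$, (\ref{pm})
gives $\Theta_j=f''(s)\,i\pa s\w\pb s\w\eta$, which has the stated support.
By Poincar\'e duality on $U_j$, its class is determined by the integral
\[
\int_{U_j}\Theta_j\w\omega_+
=-\int f''(s)\,ds\w d\arg v\w\omega_+\w\omega_-
=(2\pi)^3=4\pi^2\int_{C_j}\omega_+\ .
\]
Here we have used that $f'$ goes from $1$ to $0$ as $s$ increases.
\QED

\section{Balanced metrics on conifold transitions}

\subsection{A potential on the nodal threefold}

Let $Y^\circ=Y\setminus\bigcup_jC_j$, which is also the smooth part of $X_0$.
What matters in the next statement is that the {\it same} numbers $p_j$ occur
in $\beta$ and in $\gamma$.

\begin{proposition}\label{nodal}
There are real two-forms $\beta,\gamma$ on $Y^\circ$, real numbers $p_j,q_j$
and $\varepsilon>0$ such that $D\beta>0$, $d\gamma=0$ and, near each $C_j$,
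\begin{equation}\label{normal}
\beta=(p_j\log\rho+q_j)\,\eta+\varepsilon\kappa\ ,\qquad
\gamma=p_j\,\eta\ .
\end{equation}
\end{proposition}

{\it Proof:} We first choose the numbers. Consider the linear map
\[
H^2(Y,\bR)\to H^4(Y,\bR)\ ,\qquad
\alpha\mapsto\sum_j(\alpha\cdot C_j)[C_j]\ .
\]
The product of $\alpha$ with its image is $\sum_j(\alpha\cdot C_j)^2$. As the
$[C_j]$ span, the map is injective, and so it is bijective by Poincar\'e
duality. Hence there is a closed real two-form $\gamma_Y$ on $Y$ such that
\[
[\Omega_Y^2]=4\pi^2\sum_jp_j[C_j]\ ,\qquad\hbox{where }\
p_j=\frac1{4\pi}\int_{C_j}\gamma_Y\ .
\]
By Lemma~\ref{resolved}(ii) and the $\pa\pb$-lemma on $Y$, there is a smooth
real (1,1)-form $\beta_Y$ on $Y$ with
\begin{equation}\label{ddbar}
\Omega_Y^2=D\beta_Y+\sum_jp_j\Theta_j\ .
\end{equation}
Set $q_j=\frac1{4\pi}\int_{C_j}\beta_Y$.

Next we define the forms. On $U_j$ the form $\delta_0^*\beta_Y$ is closed,
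because it is pulled back from the real surface $C_j$. By
Lemma~\ref{resolved}(i), there are real one-forms $\xi_j,\xi_j'$ on
$U_j\setminus C_j$ with
\[
\gamma_Y=p_j\eta+d\xi_j\ ,\qquad \delta_0^*\beta_Y=q_j\eta+d\xi_j'\ .
\]
Let $e_j=\beta_Y-\delta_0^*\beta_Y$ on $U_j$. For $\varepsilon>0$ and
$0<\lambda<1/2$, put
\begin{align*}
\gamma&=\gamma_Y-\sum_jd(\chi\xi_j)\ ,\\
\beta&=\beta_Y+\sum_j\big(p_j\,\chi\log\rho\ \eta-d(\chi\xi'_j)
+\varepsilon\chi\kappa-\chi_\lambda e_j\big)\ ,
\end{align*}
where the $j$-th terms are defined in $U_j\setminus C_j$ and extended by
zero. Then $d\gamma=0$, and (\ref{normal}) holds for $0<|z|\leq\lambda$.
From (\ref{closed}) and (\ref{ddbar}),
\[
D\beta=\Omega_Y^2+\sum_j\big(\varepsilon D(\chi\kappa)
-D(\chi_\lambda e_j)\big)\ .
\]

It remains to make this positive. Fix $\varepsilon$ so small that
$\Omega_Y^2+\varepsilon D(\chi\kappa)>0$ on the compact shells
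$1\leq|z|\leq2$. Then, by (\ref{kappa}), $D\beta>0$ outside the sets
$|z|\leq2\lambda$, whatever the value of $\lambda$. For $0<|z|\leq\lambda$ we
have $De_j=D\beta_Y=\Omega_Y^2$, so $D\beta=\varepsilon D\kappa>0$. The
remaining shell $\lambda\leq|z|\leq2\lambda$ is the image under
$\delta_\lambda$ of the fixed shell $1\leq|z|\leq2$. On the latter,
$\delta_\lambda^*e_j=\delta_\lambda^*\beta_Y-\delta_0^*\beta_Y$ is
$O(\lambda)$ in $C^2$, since it is smooth in $\lambda$ and vanishes at
$\lambda=0$. Therefore
\[
\delta_\lambda^*(D\beta-\Omega_Y^2)
=\varepsilon\lambda^{1/2}D\kappa-D(\chi\,\delta_\lambda^*e_j)
=\varepsilon\lambda^{1/2}D\kappa+O(\lambda)\ ,
\]
which is positive for small $\lambda$.
\QED

\subsection{A potential on the smoothing}

\begin{theorem}\label{balanced}
Suppose that $Y$ and $\cX$ satisfy (a) and (b). Then for all small $t\neq0$
there is a real two-form $\beta_t$ on $X_t$ with $D\beta_t>0$. In particular
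$X_t$ admits a balanced metric.
\end{theorem}

{\it Proof:} Let $\cX^\circ$ be $\cX$ with the nodes removed. It contains
$Y^\circ$ as a closed submanifold, and the right hand sides of (\ref{normal})
make sense on $\bC^4\setminus\{0\}$. Using a partition of unity, extend
$\beta$ and $\gamma$ to smooth real two-forms on $\cX^\circ$ which are given
by (\ref{normal}) on the punctured balls $0<|z|\leq2r$, for some fixed $r>0$.
The extension of $\gamma$ need not be closed. For small $t\neq0$, define on
$X_t\subset\cX^\circ$
\[
\beta_t=\beta+L\gamma+\sum_j\chi_rE_j\ ,\qquad
E_j=\Big(p_j+\frac{q_j}{L}\Big)B_t-(p_j\log\rho+p_jL+q_j)\,\eta\ .
\]

In the $j$-th ball $|z|\leq r$ we have
$\beta_t=\varepsilon\kappa+(p_j+q_j/L)B_t$. So
$D\beta_t=\varepsilon D\kappa>0$ there, by Lemma~\ref{deformed} and
(\ref{kappa}).

The rest of $X_t$ lies in a compact subset $K$ of $\cX^\circ$ which is
independent of $t$. The map $t$ is a submersion on $\cX^\circ$, so the
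restrictions of $D\beta$ and $D\gamma$ to the fibres vary smoothly. On the
fibre $t=0$ the first is positive and the second is zero, by
Proposition~\ref{nodal} and (\ref{closed}). Hence on $X_t\cap K$ the form
$D\beta$ is positive, uniformly for small $t$, and $D\gamma=O(|t|)$. On the
shells $r\leq|z|\leq2r$, (\ref{asym}) gives
\[
E_j=\frac{q_j}{L}\log\rho\ \eta+O(|t|^2L)=O(1/L)
\]
in $C^2$. Altogether
\[
D\beta_t=D\beta+O(|t|L)+O(1/L)\qquad\hbox{on }X_t\cap K\ .
\]
Both error terms tend to zero with $t$, so $D\beta_t>0$ for small $t\ne0$.
\QED

\begin{remark}
{\rm Of the K\"ahler condition we have used only $d\Omega_Y^2=0$ and the
$\pa\pb$-lemma. So Theorem~\ref{balanced} holds, with the same proof, for any
balanced $Y$ which satisfies the $\pa\pb$-lemma. On the other hand, the
analysis in \cite{FLY} also treats curves which do not span $H^4(Y,\bR)$, and
it compares the metrics with the Ricci-flat local models. We do not recover
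these results, which Theorem~\ref{main} does not require.}
\end{remark}

\section{Bismut connections of conformally balanced threefolds}

\begin{lemma}\label{bismut}
Let $(M,g_0,J)$ be a balanced threefold with a nowhere vanishing holomorphic
(3,0)-form $\psi$, and let $g=|\psi|_{g_0}^{-2}\,g_0$. Then $\psi/|\psi|_g$
is parallel for the Bismut connection of $(M,g,J)$.
\end{lemma}

{\it Proof:} In holomorphic coordinates, with the first lower index giving
the direction of differentiation, the Bismut connection of a hermitian metric
$g$ has coefficients
\[
\Gamma_{ab}^c=g^{c\bar d}\,\pa_bg_{a\bar d}\ ,\qquad
\Gamma_{\bar ab}^c=g^{c\bar d}(\pa_{\bar a}g_{b\bar d}
-\pa_{\bar d}g_{b\bar a})\ .
\]
The Lee form $\theta$, defined by $d\Omega^2=\theta\w\Omega^2$, has
components $\theta_a=g^{b\bar d}(\pa_ag_{b\bar d}-\pa_bg_{a\bar d})$. Thus
$\Gamma_{ab}^b=\pa_a\log\det(g_{c\bar d})-\theta_a$ and
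$\Gamma_{\bar ab}^b=\theta_{\bar a}$. As $\psi$ is holomorphic, it follows
that
\[
\nabla^b\psi=\big(2\,\pa\log|\psi|_g+\theta^{1,0}-\theta^{0,1}\big)
\otimes\psi\ .
\]
For our metric, $|\psi|_g=|\psi|_{g_0}^4$ and
$\Omega^2=|\psi|_g^{-1}\Omega_0^2$. Since $d\Omega_0^2=0$, this gives
$\theta=-d\log|\psi|_g$. So $\nabla^b\psi=d\log|\psi|_g\otimes\psi$, which is
the claim.
\QED

\section{Proof of Theorem~\ref{main}}

Given $k\geq2$, take $Y$ and $\cX$ as in (a), (b) and (c), and let $t\neq0$
be small. Then $X_t$ is diffeomorphic to $\#_k(S^3\times S^3)$ and has a
nowhere vanishing holomorphic (3,0)-form. By Theorem~\ref{balanced} it has a
balanced metric. By Lemma~\ref{bismut}, after a conformal change the Bismut
connection preserves a (3,0)-form of unit length, as well as the metric and
the complex structure. Its holonomy is therefore contained in $SU(3)$.
\QED

\section{Example}

Let $Y\subset\bP^4$ be a smooth quintic containing $N\geq2$ disjoint
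$(-1,-1)$-curves whose degrees $d_1,\dots,d_N$ have no common factor. The
smoothings are connected sums of $101+N$ copies of $S^3\times S^3$
\cite{Fr2}. Take $\Omega_Y$ in the hyperplane class, which spans
$H^2(Y,\bR)$. The conditions on the coefficients of the logarithms in
Proposition~\ref{nodal} are then that $4\pi^2\sum_jp_jd_j=5$, so that the
potential exists, and that $p_j$ is proportional to $d_j$, so that $\gamma$
exists. Their unique solution is
\[
p_j=\frac{5\,d_j}{4\pi^2(d_1^2+\dots+d_N^2)}\ .
\]

\end{document}
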